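\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\PP{{\bf P}}
\def\NN{{\bf N}}
\def\ZZ{{\bf Z}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\BAR}{\operatorname{Bar}}

\begin{document}
\title[Veronese and Segre embeddings of complete intersections]{Koszul property of Veronese and Segre embeddings of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a non-empty complete intersection in a product of projective spaces. We prove that the Koszul property of a Segre--Veronese embedding of $X$ depends only on the degrees involved and on the characteristic, and we reduce it to a property of a monomial algebra. As an application we determine all the Koszul Veronese subrings of a complete intersection of forms of one degree. It follows that Backelin's bound is sharp for smooth complete intersections, and that the fourth Veronese embedding of a smooth curve can be Koszul while the fifth is not.
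\end{abstract}

\maketitle

\section{Introduction}

A standard graded algebra over a field $K$ is Koszul, in the sense of Priddy \cite{P}, when the minimal free resolution of $K$ has only linear entries. Koszul algebras are defined by quadrics. The converse is false, and Roos \cite{R} showed that the first non-linear entry can occur arbitrarily late. We refer to the book \cite{PP} for the general theory.

Both properties are acquired by passing to a Veronese subring $R^{(c)}=\bigoplus_kR_{kc}$ with $c$ large, but the known thresholds differ. Mumford \cite{M} observed that $R^{(c)}$ is quadratic if $R$ is defined in degrees $\leq 2c$. Backelin \cite{B} proved that $R^{(c)}$ is Koszul if $c$ is at least the rate of $R$. An example of Eisenbud, Reeves and Totaro \cite{ERT}, the ideal $(a^6,a^2b^4)$ with $c=3$, shows that Mumford's bound does not guarantee the Koszul property.

The basic case of this problem is a complete intersection of $h$ forms of degree $d$. Here the threshold for quadrics is $c\geq d/2$, see Park \cite{Pa}, while Backelin's bound reads $c\geq d-1$. The method of Conca, Herzog, Trung and Valla \cite[Section 6]{CHTV} gives the Koszul property for $c\geq hd/(h+1)$. To our knowledge, what happens in the remaining range has not been determined. The same problem arises for the diagonal subalgebras of a multigraded complete intersection. Besides the general bounds of \cite{CHTV}, the closest results are those of Caviglia and Conca \cite[Section 2]{CC}, who proved that the main diagonal is Koszul if all the equations have bidegree $(2,1)$, and their extension by Kumar \cite{K}.

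In this paper we close the gap. Assume $\dim R>0$ and $c<d\leq 2c$, and divide $c$ by $d-c$:
$$c=t(d-c)+\rho,\qquad 0\leq\rho<d-c.$$
We prove that, over every field,
$$R^{(c)}\text{ is Koszul}\iff \rho=0\ \text{ or }\ h\leq t\left\lceil\frac{d-c}{\rho}\right\rceil .$$
So the Koszul property is not monotone in $c$, even for smooth curves. We also prove that the main diagonal of a bigraded complete intersection is Koszul whenever all the bidegrees are $\leq(2,2)$, and that the analogous statement for three factors is false.

These results follow from a criterion that holds for all multidegrees. As in \cite{CHTV} and \cite{CC}, we apply the diagonal functor to a complex, in our case the Koszul complex of the equations. We keep its multiplication, and we show that its differential and all but one variable in each factor may be discarded. In the resulting monomial algebra an equation of degree $d$ behaves as a variable of degree $d-c$.

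Section \ref{se1} contains a result on weighted Segre products, which allows us to discard variables. In Section \ref{se2} we prove the criterion. In Section \ref{se3} we apply it to obtain the classifications above.

\section{Notation and preliminary results}
\label{se1}

Let $K$ be a field. By an algebra we mean a $K$-algebra $A=\bigoplus_{k\in\NN}A_k$, with $A_0=K$ and $\dim_KA_k<\infty$, that is graded-commutative with respect to some parity. Tensor products are formed with the usual sign rule. When an algebra carries several gradings, they are assumed to be compatible. We abbreviate $\Tor_b^A(K,K)$ to $\Tor_b(A)$. It is the homology of the bar complex
$$\BAR(A)=\bigoplus_{b\geq0}A_+^{\otimes b},$$
whose differential is the signed sum of the multiplications of two adjacent factors. We call $b$ the length. The algebra $A$ is Koszul if $\Tor_b(A)$ is concentrated in degree $b$ for every $b$. Polynomial rings and exterior algebras are Koszul. So are tensor products, Segre products and Veronese subrings of Koszul algebras, see \cite{BF}.

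Suppose that $A$ has a second grading, by $\ZZ$, called the \emph{weight}. A complex graded by weight is \emph{linear} if, for every $b$, its $b$-th homology vanishes in all weights $>b$. This property passes to direct summands, extensions and tensor products. We say that $A$ is \emph{linear in degree $k$} if the degree $k$ part of $\BAR(A)$ is linear, and that $A$ is \emph{linear} if this holds for every $k$. The latter condition involves only the weight and not the degree. If weight and degree coincide, then linear means Koszul.

Suppose that $A$ has a further grading $A=\bigoplus_{a\in\NN^s}A_{[a]}$, called the \emph{level}. The following lemma is a form of Herzog's theorem on algebra retracts \cite{H}.

\begin{lemma}\label{retract}
Let $s=1$. Let $\BAR^+(A)\subset\BAR(A)$ be the subcomplex spanned by the tensors whose last factor has positive level. Then $\BAR^+(A)$ is a direct summand of $\BAR(A)$, compatibly with all the gradings.
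\end{lemma}

\begin{proof}
Since $A$ is graded-commutative, the shuffle product on $\BAR(A)$ is a map of complexes. It restricts to a map
$$(K\oplus\BAR^+(A))\otimes\BAR(A_{[0]})\longrightarrow\BAR(A).$$
Call the tail of a tensor of homogeneous elements its longest final segment of factors of level $0$. Concatenation is a bijection between the two sides, and a shuffle product is the concatenation plus tensors with a shorter tail. Hence the map is an isomorphism. It remains to note that $K$ is a direct summand of $\BAR(A_{[0]})$.
\end{proof}

Let $T=T^{(1)}\otimes\dots\otimes T^{(s)}$ be a tensor product of Koszul algebras, with its natural $\NN^s$-grading. The weighted Segre product of $A$ and $T$ is
$$A\circ T=\bigoplus_{a\in\NN^s}A_{[a]}\otimes T_a,$$
with degree and weight inherited from $A$. Such products were introduced by Crona \cite{Cr}. For affine semigroup rings their Koszul property was studied by Bj\"orner and Welker \cite{BW}. Multiplying together the components in $T$ of a tensor gives a map of complexes
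$$\mu:\BAR(A\circ T)\longrightarrow\bigoplus_a\BAR(A)_{[a]}\otimes T_a.$$

\begin{proposition}\label{segre}
Assume that $A$ is linear in all degrees $<k$. Then the map
$$\Tor_b(A\circ T)\longrightarrow\bigoplus_a\Tor_b(A)_{[a]}\otimes T_a$$
induced by $\mu$ is bijective in all degrees $\leq k$ and all weights $>b$. In particular, $A\circ T$ is linear in degrees $<k$, and $A\circ T$ is linear if $A$ is.
\end{proposition}

\begin{proof}
We can introduce the factors of $T$ one at a time, so we may assume $s=1$. Fix a level $a$. Let $V=T_1$, let $Q\subset V\otimes V$ be the space of relations of $T$, and set
$$Q_i=V^{\otimes(i-1)}\otimes Q\otimes V^{\otimes(a-i-1)}\qquad(1\leq i<a).$$
By Backelin's criterion the subspaces $Q_i$ generate a distributive lattice \cite[Chapter 2, Theorem 4.1]{PP}. Equivalently \cite[Chapter 1, Proposition 7.1]{PP}, there is a decomposition
$$V^{\otimes a}=\bigoplus_{D\subset\{1,\dots,a-1\}}W_D\qquad\text{with}\qquad Q_i=\bigoplus_{D\ni i}W_D.$$
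If $a_1+\dots+a_b=a$ and $\Sigma$ is the set of the partial sums $a_1+\dots+a_j$, then
$$T_{a_1}\otimes\dots\otimes T_{a_b}=V^{\otimes a}\Big/\sum_{i\notin\Sigma}Q_i=\bigoplus_{D\subset\Sigma}W_D.$$
The multiplication of two adjacent factors becomes the projection onto a subset of the summands. Therefore
$$\BAR(A\circ T)_{[a]}\cong\bigoplus_D\BAR^D_{[a]}\otimes W_D.$$
Here $\BAR^D_{[a]}$ is the quotient of $\BAR(A)_{[a]}$ by the tensors for which some element of $D$ is not a partial sum of the levels of the factors. The map $\mu$ is the projection onto the summand with $D=\emptyset$. So it is enough to prove that $\BAR^D_{[a]}$ is linear in degrees $\leq k$ whenever $D\neq\emptyset$.

We use induction on $|D|$. Let $m=\min D$ and $D'=\{i-m:i\in D,\ i>m\}$. Cut each tensor after the first factor at which the partial sum equals $m$. The first piece lies in $\BAR^+(A)_{[m]}$ and the second in $\BAR^{D'}_{[a-m]}$. Both are non-empty, hence both have degree $<k$.

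Consider the term of the differential that multiplies the two factors next to the cut. If the second of them has positive level, then $m$ is no longer a partial sum and the term is zero. Otherwise the term has a first piece of larger degree. Filtering by the degree of the first piece, we see that the associated graded complex is a sum of homogeneous components of
$$\BAR^+(A)_{[m]}\otimes\BAR^{D'}_{[a-m]}$$
with both factors in degrees $<k$. The first factor is linear by Lemma \ref{retract}. The second is linear by hypothesis if $D'=\emptyset$, and by induction otherwise.
\end{proof}

\section{Diagonal algebras of complete intersections}
\label{se2}

Let $S=S^{(1)}\otimes\dots\otimes S^{(r)}$ be a tensor product of commutative Koszul algebras, for instance of polynomial rings. Let $f_1,\dots,f_h$ be a regular sequence of homogeneous elements of degrees $d_1,\dots,d_h\in\NN^r\setminus\{0\}$. Set $R=S/(f_1,\dots,f_h)$ and let $X\subset\prod_i\operatorname{Proj}S^{(i)}$ be the corresponding scheme.

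Fix $c\in\NN^r$ with positive entries. For an $\NN^r$-graded vector space $N$ set $N_\Delta=\bigoplus_kN_{kc}$. Thus $R_\Delta$ is a standard graded algebra, and for $r=1$ it is $R^{(c)}$. Vectors are compared componentwise. If $d_j\leq2c$ for every $j$, then $R_\Delta$ is quadratic, being the quotient of the Koszul algebra $S_\Delta$ by an ideal generated in degrees $\leq2$.

We compare $R_\Delta$ with the monomial algebra
$$M=\Big(K[x_1,\dots,x_r]\otimes\bigwedge(e_1,\dots,e_h)\Big)_\Delta,$$
where $\deg x_i$ is the $i$-th unit vector and $\deg e_j=d_j$. For $J\subset\{1,\dots,h\}$ write $e_J=\prod_{j\in J}e_j$ and $d_J=\sum_{j\in J}d_j$. We say that the monomial $x^ae_J\in M_k$ has exterior degree $|J|$, and we give it
$$\text{weight }\ k-|J|.$$
Note that $M$ depends only on $c$ and on the $d_j$, and that it is defined over the prime field.

For $A=M$, or for a weighted Segre product of $M$, let $\tau_{i,k}(A)$ be the sum, over $b+q=i$, of the parts of $\Tor_b(A)$ of degree $k$ and exterior degree $q$. Then $A$ is linear in degree $k$ if and only if $\tau_{i,k}(A)=0$ for all $i<k$.

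\begin{theorem}\label{main}
With the notation above:
\begin{itemize}
\item[(1)] If $M$ is linear, then $R_\Delta$ is Koszul.
\item[(2)] Assume that $X\neq\emptyset$ and that $M$ is not linear. Let $k$ be the smallest degree in which $M$ is not linear, and let $i$ be the smallest integer with $\tau_{i,k}(M)\neq0$. Then $i<k$ and $\Tor_i(R_\Delta)_k\neq0$.
\end{itemize}
Hence, for $X\neq\emptyset$, the Koszul property of $R_\Delta$ depends only on $c$, on $d_1,\dots,d_h$ and on the characteristic of $K$.
\end{theorem}

\begin{proof}
Let $C=(S\otimes\bigwedge(e_1,\dots,e_h))_\Delta$, with $\partial e_j=f_j$, be the diagonal of the Koszul complex. It is a differential graded algebra. Since the diagonal functor is exact, $C\to R_\Delta$ is a quasi-isomorphism. So $\Tor(R_\Delta)$ is the homology of $\BAR(C)$ for the total differential, the homological degree being the length plus the exterior degree.

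Give $x^ae_J\in M$ the level $a\in\NN^r$. Then the algebra underlying $C$ is $M\circ S$. The bar differential preserves the exterior degree and $\partial$ lowers it by one. The filtration by exterior degree is finite in each degree $k$, and it gives a spectral sequence
\begin{equation}\label{ss}
E^1_{i,k}=\tau_{i,k}(M\circ S)\ \Longrightarrow\ \Tor_i(R_\Delta)_k,
\end{equation}
whose differentials preserve $k$ and lower $i$ by one.

If $M$ is linear, then so is $M\circ S$ by Proposition \ref{segre}. Hence $E^1_{i,k}=0$ for $i<k$, which proves (1).

To prove (2) we may extend $K$ and assume that $X$ has a $K$-rational point. The point defines a graded surjection $\phi:S\to K[x_1,\dots,x_r]$ with $\phi(f_j)=0$ for all $j$. So $\phi$ induces a map of differential graded algebras $C\to M$, where $M$ has the zero differential. We get a map from \eqref{ss} to the corresponding spectral sequence for $M$, which degenerates at $E^1$.

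On the bar complexes this map is $(1\otimes\phi)\mu$. By Proposition \ref{segre} and the choice of $k$ and $i$, we have $E^1_{i-1,k}=0$, and $E^1_{i,k}\to\tau_{i,k}(M)$ is surjective. By the first fact, every element of $E^1_{i,k}$ is a permanent cycle. By the second, $E^\infty_{i,k}$ maps onto $\tau_{i,k}(M)\neq0$.
\end{proof}

Let $k_J$ be the smallest integer $k$ with $kc\geq d_J$. Part (1) of the next corollary is the bound that one obtains with the method of \cite[Section 6]{CHTV}.

\begin{corollary}\label{easy}
\begin{itemize}
\item[(1)] If $k_J\leq|J|+1$ for every $J$, then $R_\Delta$ is Koszul.
\item[(2)] If $h\leq2$ and $d_j\leq2c$ for every $j$, then $R_\Delta$ is Koszul.
\item[(3)] If $X\neq\emptyset$ and $M$ has a minimal generator of weight $\geq2$, then $R_\Delta$ is not Koszul. Such a generator exists if $d_j\not\leq2c$ for some $j$.
\end{itemize}
\end{corollary}

\begin{proof}
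The element $z=x^c$ has weight $1$, and $M$ is a free $K[z]$-module with basis $u_J=x^{k_Jc-d_J}e_J$. By the change of rings spectral sequence, $\Tor(M)$ is a subquotient of $\Tor(M/zM)\otimes(K\oplus K\zeta)$, where $\zeta$ has homological degree $1$ and weight $1$. Hence $M$ is linear if $M/zM$ is.

In (1) every $u_J$ has weight $\leq1$, so every tensor of length $b$ in $\BAR(M/zM)$ has weight $\leq b$. In (2) we are in case (1) unless $h=2$, $k_{\{1\}}=k_{\{2\}}=2$ and $k_{\{1,2\}}=4$. In that case $M/zM$ is the exterior algebra on two generators of weight $1$, which is linear.

The first assertion of (3) holds because $\Tor_1(M)=M_+/M_+^2$. For the second, $u_{\{j\}}$ is a minimal generator and has weight $k_{\{j\}}-1$.
\end{proof}

If we prescribe the degrees but not the number of the equations, the criterion becomes a statement about a toric ring. For a finite set $W\subset\NN^r\setminus\{0\}$ let
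$$A_W=K[x_1,\dots,x_r,\ y_w:w\in W]_\Delta,\qquad\deg y_w=w.$$

\begin{theorem}\label{toric}
The following conditions are equivalent:
\begin{itemize}
\item[(1)] $A_W$ is generated in degree $1$ and Koszul.
\item[(2)] $R_\Delta$ is Koszul for every complete intersection $R$ as above with $X\neq\emptyset$ and with $d_j-c\in W$ for all $j$.
\end{itemize}
\end{theorem}

\begin{proof}
Take the given grading of $A_W$ as the weight, and take as a new degree the weight plus the total degree in the $y_w$. This amounts to setting $\deg y_w=c+w$. Take as level the vector of the exponents of the $y_w$. Condition (1) says that $A_W$ is linear.

Let $h_w$ be the number of indices $j$ with $d_j=c+w$, and let $\Lambda=\bigotimes_w\bigwedge(K^{h_w})$. Then
\begin{equation}\label{model}
M=A_W\circ\Lambda,
\end{equation}
with the correct degree and weight. So (1) implies (2) by Proposition \ref{segre} and Theorem \ref{main}.

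Conversely, suppose that $A_W$ is not linear, and let $k$ be the smallest degree in which linearity fails. Choose a level $(a_w)$ in which some $\Tor_b(A_W)_k$ has a non-zero element of weight $>b$. Take a complete intersection with $X\neq\emptyset$ and $h_w\geq a_w$ for all $w$, for instance one defined by pairwise coprime monomials in enough variables. Then $\Lambda_a\neq0$, so $M$ is not linear by Proposition \ref{segre}. By Theorem \ref{main}, $R_\Delta$ is not Koszul.
\end{proof}

\section{Veronese and Segre embeddings}
\label{se3}

We begin with $r=1$. In this case $X\neq\emptyset$ means $\dim R>0$.

\begin{theorem}\label{veronese}
Let $S$ be a commutative Koszul algebra and let $R$ be its quotient by a regular sequence of $h\geq1$ forms of degree $d$. Assume $\dim R>0$.
\begin{itemize}
\item[(1)] If $d\leq c$, then $R^{(c)}$ is Koszul.
\item[(2)] If $d>2c$, then $R^{(c)}$ is not Koszul.
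\item[(3)] If $c<d\leq2c$, set $w=d-c$ and write $c=tw+\rho$ with $0\leq\rho<w$. Then $R^{(c)}$ is Koszul if and only if $\rho=0$ or $h\leq t\lceil w/\rho\rceil$.
\end{itemize}
In the non-Koszul case of $(3)$, set $m=\lceil w/\rho\rceil\geq2$ and $q=tm+1$. Then $\Tor_i(R^{(c)})$ is concentrated in degree $i$ for all $i\leq q$, and $\Tor_{q+1}(R^{(c)})_{q+m}\neq0$.
\end{theorem}

\begin{proof}
Parts (1) and (2) follow from Corollary \ref{easy}. For (3) we use \eqref{model}, with $A=A_{\{w\}}$ and $\Lambda=\bigwedge(K^h)$. The algebra $A$ has the basis
$$x^{vc-aw}y^a,\qquad v,a\in\NN,\quad aw\leq vc.$$
This monomial has weight $v$, level $a$ and degree $v+a$. Let $A'\subset A$ be the subalgebra spanned by the monomials with $a\leq tv$. Graded by weight, $A'$ is the coordinate ring of the rational normal curve of degree $t$, so it is Koszul. By Proposition \ref{segre} the subalgebra $M'=A'\circ\Lambda$ of $M$ is linear.

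A monomial of $A$ outside $A'$ satisfies $a\geq tv+1$. Hence $(tv+1)w\leq vc$, that is, $w\leq v\rho$. This forces $\rho>0$, $v\geq m$ and $a\geq q$. Conversely, if $\rho>0$, then $(v,a)=(m,q)$ gives a monomial of $A$ outside $A'$.

If $\rho=0$ or $h<q$, it follows that $M=M'$, and $R^{(c)}$ is Koszul by Theorem \ref{main}.

Assume now $\rho>0$ and $h\geq q$. Then $M$ and $M'$ agree in degrees $<q+m$, and $M_{q+m}=M'_{q+m}\oplus N$, where $N\neq0$ is spanned by the monomials $x^{mc-qw}e_J$ with $|J|=q$. In degree $q+m$ we therefore have $\BAR(M)=\BAR(M')\oplus N$, with $N$ in length $1$. So $q+m$ is the smallest degree in which $M$ is not linear, and $q+1$ is the smallest $i$ with $\tau_{i,q+m}(M)\neq0$. Theorem \ref{main} gives $\Tor_{q+1}(R^{(c)})_{q+m}\neq0$.

Finally, $M\circ S$ agrees with the linear algebra $M'\circ S$ in exterior degrees $<q$. Hence a non-zero element of $\tau_{i,k}(M\circ S)$ with $i<k$ has exterior degree $\geq q$ and positive length, so that $i\geq q+1$. The remaining assertion follows from \eqref{ss}.
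\end{proof}

The Veronese subrings of a positive-dimensional complete intersection in projective space are the section rings of the line bundles $\mathcal O_X(c)$. Thus Theorem \ref{veronese} has the following geometric consequences.

\begin{corollary}\label{examples}
Let $K$ be algebraically closed.
\begin{itemize}
\item[(1)] Let $X\subset\PP^4$ be a smooth complete intersection of three octics. The section ring of $\mathcal O_X(c)$ is Koszul for $c=4$ and for $c\geq6$. For $c=5$ it is quadratic and not Koszul.
\item[(2)] Let $d\geq5$ be odd and let $X$ be a smooth positive-dimensional complete intersection of at least $d-2$ forms of degree $d$. The section ring of $\mathcal O_X(d-2)$ is quadratic and not Koszul, and the resolution of $K$ over it is linear for exactly $d-2$ steps. In particular, Backelin's bound $c\geq d-1$ is sharp.
\item[(3)] A smooth complete intersection of three quintics in $\PP^{17}$ is a Fano manifold of Picard number one whose anticanonical ring is quadratic and not Koszul.
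\end{itemize}
\end{corollary}

\begin{proof}
In (1) we have $\rho=0$ for $c=4,6,7$, while $(w,t,\rho,q)=(3,1,2,3)$ for $c=5$. In (2) we have $w=2$, $\rho=1$, $m=2$ and $q=d-2$. Part (3) is the case $d=5$ of (2), since $\omega_X^{-1}=\mathcal O_X(3)$.
\end{proof}

Smooth curves with a quadratic non-Koszul coordinate ring were already known, see Sturmfels \cite{S}. Part (2) shows that the phenomenon found by Roos \cite{R} occurs on smooth complete intersections.

We turn to Segre embeddings, that is, to $c=(1,\dots,1)$.

\begin{theorem}\label{twofactors}
Let $c=(1,\dots,1)$ and assume $X\neq\emptyset$.
\begin{itemize}
\item[(1)] If $r=2$, then $R_\Delta$ is Koszul if and only if $d_j\leq(2,2)$ for every $j$.
\item[(2)] If $r=h=3$ and the degrees are $(1,2,2)$, $(2,1,2)$, $(2,2,1)$, then $R_\Delta$ is quadratic and not Koszul.
\end{itemize}
\end{theorem}

\begin{proof}
In (2) the monomial $e_1e_2e_3$ lies in $M_5$ and has weight $2$. No proper non-empty subset of the three degrees has its sum on the diagonal, so this monomial is a minimal generator. We conclude by Corollary \ref{easy}(3), which also gives the necessity in (1).

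Assume now that $r=2$ and $d_j\leq(2,2)$ for all $j$. Call $p-p'$ the type of a variable of bidegree $(p,p')$. For $-2\leq\delta\leq2$ let $T^{(\delta)}$ be the subalgebra generated by the variables of type $\delta$ among $x_1,x_2,e_1,\dots,e_h$. With its generators in degree $1$, it is a Koszul algebra. Let $A\subset K[u_1,u_{-1},u_2,u_{-2}]$ be spanned by the monomials $\prod u_\delta^{a_\delta}$ with $\sum\delta a_\delta=0$. Grade $A$ by total degree and take the exponents as the level. Then
$$M=\Big(A\circ\big(T^{(1)}\otimes T^{(-1)}\otimes T^{(2)}\otimes T^{(-2)}\big)\Big)\otimes T^{(0)}.$$

The weight of a monomial of $M$ is a sum of contributions of its variables. Each $x_i$ contributes $1/2$, and an $e_j$ of bidegree $(p,p')$ contributes $(p+p')/2-1$. So a variable of type $0$, $\pm1$, $\pm2$ contributes at most $1$, $1/2$, $0$ respectively. Since $\Tor(M)$ is graded by the exponents of all the variables, it suffices to prove that $M$ is linear for the larger weight defined by these upper bounds.

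For that weight $T^{(0)}$ is linear. The algebra $A$ is generated by
$$p_1=u_1u_{-1},\quad p_2=u_2u_{-2},\quad p_3=u_1^2u_{-2},\quad p_4=u_{-1}^2u_2,$$
of weights $1,0,1,1$, with the single relation $p_3p_4=p_1^2p_2$, of weight $2$. Tate's resolution \cite{T} of $K$ over this hypersurface has four exterior variables of homological degree $1$ and weight $\leq1$, and one divided power variable of homological degree $2$ and weight $2$. Hence $A$ is linear. By Proposition \ref{segre} and the K\"unneth formula $M$ is linear, and Theorem \ref{main} applies.
\end{proof}

By Corollary \ref{easy}(2) and Theorem \ref{twofactors}(1), neither the number of equations nor the number of factors can be lowered in Theorem \ref{twofactors}(2).

\begin{remark}
Equations of different degrees can interact. Let $r=1$ and $W=\{w_1,\dots,w_s\}$. If $w_1\mid w_2\mid\dots\mid w_s\mid c$, then $A_W$ is obtained from $K[x]$ by alternately taking a Veronese subring and adjoining a variable of degree $1$. So $A_W$ is Koszul, and by Theorem \ref{toric} so is $R^{(c)}$ whenever the degrees of the equations lie in $c+W$.

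It is not enough that each $w_i$ divides $c$. Take $c=30$ and seven equations of degrees $36,36,36,36,40,40,45$. Then $xe_1\cdots e_7$ has weight $2$. It is a minimal generator of $M$, because no subsequence of $1,6,6,6,6,10,10,15$ has sum $30$. Hence $R^{(30)}$ is not Koszul if $\dim R>0$, although by Theorem \ref{veronese} it is Koszul when only one of the three degrees occurs.
\end{remark}

\begin{remark}
For arbitrary multidegrees, Theorem \ref{main} is a reduction and not a numerical classification. Theorem \ref{toric} indicates that such a classification would be difficult. The algebra $A_W$ is the Ehrhart ring of the polytope $\{y\geq0:\sum_wy_ww\leq c\}$, and the independence polytope of every loopless matroid has this form. The Koszul property of these rings is an instance of the question of Herzog and Hibi on discrete polymatroids \cite{HH}.
\end{remark}

\begin{remark}
Our arguments do not produce Gr\"obner bases. We do not know whether, in the Koszul cases of Theorems \ref{veronese} and \ref{twofactors}, the defining ideal has a Gr\"obner basis of quadrics when $S$ is a polynomial ring in sufficiently many variables and the equations are general.
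\end{remark}

\end{document}
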